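\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\pipet}{\pi_1^{\mathrm{pro\acute{e}t}}}
\newcommand{\piet}{\pi_1^{\mathrm{\acute{e}t}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\bk}{\bar{k}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bT}{\overline{T}}
\newcommand{\bW}{\overline{W}}
\newcommand{\scrY}{\mathscr{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{obs}[theorem]{Observation}
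\newtheorem{rmk}[theorem]{Remark}

\title[The fundamental exact sequence via Weil restriction]{The Pro-\'Etale Fundamental Exact Sequence via Weil Restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{pro-\'etale fundamental group, geometric covering, Weil restriction}

\begin{document}

\begin{abstract}
For a geometrically connected scheme $X$ of finite type over a field $k$, Lara proved that the pro-\'etale fundamental groups of Bhatt and Scholze form an exact sequence
\[
1 \to \pipet(X_{\bk}) \to \pipet(X) \to \Gal_k \to 1,
\]
in which the subgroup has the subspace topology and the quotient has the quotient topology.

We give a short proof. Its main point is that Weil restriction along the infinite extension $k^s/k$ takes geometric coverings to geometric coverings. Neither a van Kampen theorem nor the theory of Noohi groups is needed, and $X$ need not be of finite type.
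\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Bhatt and Scholze \cite{BS} attach to a connected, locally topologically noetherian scheme $X$ its {\bf pro-\'etale fundamental group} $\pipet(X)$. This topological group classifies {\bf geometric coverings}, the \'etale $X$-schemes that satisfy the valuative criterion of properness. When $X$ is not normal, a connected geometric covering can have infinite degree, and there may be no Galois covering above it. Accordingly, $\pipet(X)$ need be neither compact nor prodiscrete, and the basic theorems about $\piet$ require new proofs.

\subsection*{Earlier results}
Let $X$ be a geometrically connected scheme of finite type over a field $k$. Grothendieck showed that $\piet(X)$ is an extension of $\Gal_k$ by $\piet(X_{\bk})$ \cite[Exp.\ IX, Thm.\ 6.1]{SGA1}. His argument rests on the fact that a finite \'etale covering of $X_{\bk}$ has a model over a finite extension of $k$.

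Lara found that a connected geometric covering need not have such a model \cite[Ex.\ 4.5, 4.6]{Lara}, and proved that the sequence for $\pipet$ is nevertheless exact \cite[Thm.\ 4.14]{Lara}. The hard part is that $\pipet(X_{\bk}) \to \pipet(X)$ is a topological embedding. The proof in \cite{Lara} develops a van Kampen theorem for Noohi groups and applies it to the normalization of $X$. Inside a given open subgroup of $\pipet(X_{\bk})$, it then builds a Galois invariant open subgroup out of ``regular loops'', and checks the van Kampen relations on the coset space. The last remark of that paper sketches a quicker variant, which keeps the van Kampen presentation and uses the structure of free topological groups.

Related sequences have since been obtained by homotopy theory. Haine, Holzschuh and Wolf \cite{HHW} treat \'etale homotopy types, and hence the fundamental groups of SGA1 and SGA3. Haine, Holzschuh, Lara, Mair, Martini and Wolf \cite{Cond} prove a fibre sequence of condensed homotopy types and an exact sequence for the quasiseparated quotient of the condensed fundamental group. They also recover $\pipet$ from the condensed group by Noohi completion. As this completion is a left adjoint, injectivity does not pass through it formally.

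\subsection*{Our results}
We prove Lara's theorem in the following form. The hypothesis holds for every geometrically connected scheme locally of finite type over $k$.

\begin{theorem*}[Thm.\ \ref{thm:main}]
Let $X$ be a $k$-scheme such that $X_{\bk}$ is connected and locally topologically noetherian. Then
\[
1 \to \pipet(X_{\bk}) \xrightarrow{\ \iota\ } \pipet(X) \xrightarrow{\ \rho\ } \Gal_k \to 1
\]
is an exact sequence of abstract groups, $\iota$ is a homeomorphism onto its image, and $\rho$ is continuous and open.
\end{theorem*}

The proof rests on one geometric statement.

\begin{theorem*}[Thm.\ \ref{thm:res}]
For $X$ as above, let $Y$ be a non-empty geometric covering of $X_{k^s}$. Its Weil restriction $\Res(Y)$ along $X_{k^s} \to X$ is a geometric covering of $X$, and the counit $\Res(Y)_{k^s} \to Y$ is surjective.
\end{theorem*}

Thus $Y$, which may have no model over a finite extension, {\bf is a quotient of a covering defined over $k$ itself}. The reason is as follows. Each quasi-compact open part of $Y$ does have a model, so $\Res(Y)$ is locally a union of ordinary Weil restrictions and is \'etale over $X$. A geometric point of $\Res(Y)$ is a continuous family, indexed by $\Gal_k$, of points of the conjugates of $Y$. The valuative criterion can be checked one conjugate at a time.

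The embedding follows at once. The same statement lets us write down the preimage of an element of $\ker(\rho)$, so no closure or completion is ever taken. From \cite{BS} we use only the definitions and Fact \ref{fact:BS}. The other inputs are finite Weil restriction and standard properties of \'etale morphisms and limits of schemes. No result of \cite{Lara}, \cite{HHW} or \cite{Cond} is used, nor is Grothendieck's sequence.

The tools are classical. Weil restriction is the geometric form of coinduction. At finite level it amounts to the familiar device of intersecting the Galois conjugates of an open subgroup, which \cite[\S 4.2]{Lara} applies to finite coverings. For \'etale schemes it agrees with the direct image of \'etale sheaves (cf.\ \cite[App.\ D]{Rydh}), and Lm.\ \ref{lem:points} is modelled on the computation of direct images under integral morphisms in \cite[Exp.\ VIII, \S 5]{SGA4}. The surjectivity of $\rho$ is the usual argument of covering space theory, run with the paths of \cite{BS}. Our contribution is the observation that restriction along all of $k^s/k$ preserves geometric coverings, and the deduction of the exact sequence from it.

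\subsection{Conventions and notations}
\begin{itemize}
\item We fix $k \subset k^s \subset \bk$ and put $\Gamma = \Gal_k = \Gal(k^s/k)$. The letter $l$ always denotes a finite Galois extension of $k$ inside $k^s$.
\item For a $k$-scheme $T$ we put $\bT = T_{k^s} = \varprojlim_l T_l$. A point of $\bT$ with values in a ring $A$ is a pair $(t,e)$, where $t \in T(A)$ and $e : k^s \to A$ is a map of $k$-algebras. For $\sigma \in \Gamma$ we write $e\sigma = e \circ \sigma$.
\item Geometric points take values in algebraically closed fields.
\item $\LC(D,A)$ is the set of locally constant functions from $D$ to $A$.
\item ``Clopen'' means open and closed. The stabilizer of $w$ in $G$ is $G_w$.
\end{itemize}

\section{Geometric coverings and $\pipet$}

\subsection{Material from \cite{BS}}
Let $S$ be a locally topologically noetherian scheme.

\begin{defn}[{\cite[\S\S 7.3, 7.4]{BS}}]\label{defn:cov}
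An \'etale $S$-scheme $Y$ is a \emph{geometric covering} if, for every valuation ring $V$ with fraction field $K$ and every morphism $\Spec V \to S$, the map
\[
\Hom_S(\Spec V, Y) \to \Hom_S(\Spec K, Y)
\]
is bijective. These schemes form a category $\Cov_S$. A geometric point $s$ of $S$ gives a fibre functor $F_s$ on $\Cov_S$, sending $Y$ to the set of lifts of $s$ to $Y$. A \emph{path} from $s_0$ to $s_1$ is an isomorphism of functors $F_{s_0} \to F_{s_1}$.

For connected $S$, the group $\pipet(S,s)$ consists of the paths from $s$ to itself. The stabilizers of the elements $y \in F_s(Y)$, for $Y \in \Cov_S$, form a basis of neighbourhoods of $1$.
\end{defn}

Finite \'etale $S$-schemes are geometric coverings. Base changes, fibre products and clopen subschemes of geometric coverings are again geometric coverings.

\begin{fact}\label{fact:BS}
\leavevmode
\begin{enumerate}
\item Every \'etale $S$-scheme is locally topologically noetherian \cite[Lm.\ 6.6.10]{BS}.
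\item If $S$ is connected, any two of its geometric points are joined by a path \cite[proof of Lm.\ 7.4.1]{BS}.
\end{enumerate}
\end{fact}

The paths in (2) come from chains of specializations, each realized by a valuation ring with algebraically closed fraction field.

By (1), a geometric covering has open connected components and is quasi-separated. The valuative criterion then makes it separated over $S$ \cite[Tag 01KY]{Stacks}, so its diagonal is a clopen immersion. By (2), a non-empty geometric covering of a connected scheme is surjective.

\begin{obs}\label{obs:paths}
Let $f : C \to S$ be a morphism of locally topologically noetherian schemes and $\gamma$ a path in $C$ from $c_0$ to $c_1$. Evaluating $\gamma$ on coverings pulled back from $S$ gives a path $f_*\gamma$ from $f(c_0)$ to $f(c_1)$. For every $W \in \Cov_S$ and every $S$-morphism $u : C \to W$, we have
\[
(f_*\gamma)\big(u(c_0)\big) = u(c_1).
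\]
This is the naturality of $\gamma$ for the graph $C \to W \times_S C$ of $u$, a morphism in $\Cov_C$.
\end{obs}

\subsection{Testing the valuative criterion}
We record two standard reductions.

\begin{lemma}\label{lem:alg-closed}
In Defn.\ \ref{defn:cov} it suffices to take $K$ algebraically closed.
\end{lemma}
\begin{proof}
Given $V \subset K$, choose a valuation ring $V'$ of an algebraic closure of $K$ with $V' \cap K = V$. The map $\Spec V' \to \Spec V$ is faithfully flat, hence an epimorphism of schemes. This gives injectivity. A $K$-point of $Y$ over $S$ gives, by assumption, a $V'$-point. The latter factors through an affine open $\Spec B \subset Y$, and $B \to V'$ lands in $V' \cap K = V$. The resulting $V$-point is an $S$-morphism, by the same epimorphism.
\end{proof}

If $V$ is a valuation ring over $k$ with algebraically closed fraction field $K$, then every $k$-embedding $\bk \to K$ lands in $V$, because $V$ is integrally closed.

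\begin{corollary}\label{cor:insep}
Let $X$ be a $k$-scheme with $X_{\bk}$ locally topologically noetherian. Then base change is an equivalence $\Cov_{\bX} \to \Cov_{X_{\bk}}$.
\end{corollary}
\begin{proof}
The universal homeomorphism $X_{\bk} \to \bX$ induces an equivalence on \'etale schemes \cite[Tag 04DZ]{Stacks}. Base change preserves the valuative criterion. It also reflects it, by Lm.\ \ref{lem:alg-closed}, since for $K$ algebraically closed every map $\Spec V \to \bX$ lifts to $X_{\bk}$.
\end{proof}

\section{Weil restriction along $k^s/k$ and geometric coverings}

Let $X$ be a $k$-scheme and $Y$ a separated \'etale $\bX$-scheme. The \emph{Weil restriction} of $Y$ is the functor on $X$-schemes
\[
\Res(Y) : \quad T \longmapsto \Hom_{\bX}(\bT, Y).
\]
It is a sheaf for the Zariski topology.

\subsection{Representability}

We start from the case of a finite extension.

\begin{fact}\label{fact:finite-res}
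Let $X$ be affine and let $Y_l$ be a quasi-affine \'etale $X_l$-scheme. Then $T \mapsto \Hom_{X_l}(T_l, Y_l)$ is represented by an \'etale $X$-scheme.
\end{fact}

Representability is \cite[\S 7.6, Thm.\ 4]{BLR}, which applies because every finite subset of $Y_l$ lies in an affine open. The representing scheme is \'etale because its base change to $X_l$ is the fibre product of the $\Gal(l/k)$-conjugates of $Y_l$.

\begin{proposition}\label{prop:rep}
The functor $\Res(Y)$ is represented by an \'etale $X$-scheme.
\end{proposition}
\begin{proof}
We use the following principle twice.
\begin{quote}
$(*)$ Let $R$ be a Zariski sheaf on $X$-schemes. Let $(R_i)$ be a directed family of subfunctors, each represented by an \'etale $X$-scheme, with $R(T) = \bigcup_i R_i(T)$ for all affine $T$. Then $R$ is represented by an \'etale $X$-scheme.
\end{quote}
Indeed, the transition maps $R_i \to R_j$ are \'etale monomorphisms, hence open immersions \cite[17.9.1]{EGA}. The union of the schemes $R_i$ has the same points as $R$ on affine schemes, so it represents $R$.

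The proposition is local on $X$, so let $X$ be affine. For affine $T$, any map $\bT \to Y$ factors through a quasi-compact open of $Y$. By $(*)$ we may therefore assume that $Y$ is quasi-compact.

Now $Y$ is of finite presentation over $\bX$. It is thus the base change of a quasi-compact separated \'etale $X_{l_0}$-scheme $Y_0$, for some $l_0$ \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. By Zariski's main theorem, $Y_0$ is quasi-affine \cite[18.12.12]{EGA}. For $l \supset l_0$, Fact \ref{fact:finite-res}, applied to $Y_0 \times_{X_{l_0}} X_l$, shows that
\[
R_l(T) = \Hom_{X_{l_0}}(T_l, Y_0)
\]
is represented by an \'etale $X$-scheme. Since $\bT \to T_l$ is faithfully flat and affine, $R_l(T)$ injects into $\Hom_{X_{l_0}}(\bT, Y_0) = \Res(Y)(T)$. For affine $T$ these subsets exhaust $\Res(Y)(T)$, because $Y_0$ is of finite presentation \cite[8.14.2]{EGA}. We conclude by $(*)$.
\end{proof}

We denote the representing scheme by $\Res(Y)$ as well. Its identity map corresponds to an $\bX$-morphism
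\[
\varepsilon : \overline{\Res(Y)} \to Y,
\]
the \emph{counit}.

\subsection{Points of the Weil restriction}

Let $(a,e)$ be a point of $\bX$ with values in a ring $A$. The isomorphisms $A \otimes_k l \simeq \prod_{\Gal(l/k)} A$ of Galois theory give in the limit
\begin{equation}\label{eq:split}
A \otimes_k k^s \xrightarrow{\ \sim\ } \LC(\Gamma, A), \qquad \alpha \otimes \lambda \mapsto \big(\sigma \mapsto \alpha \cdot e(\sigma\lambda)\big).
\end{equation}

\begin{lemma}\label{lem:points}
There is a sheaf of sets $\scrY_A$ on the profinite space $\Gamma$, functorial in $(A,a,e)$, with the following properties.
\begin{enumerate}
\item Its set of global sections is $\Hom_X(\Spec A, \Res(Y))$.
\item Its stalk at $\sigma$ is the set of lifts of $(a, e\sigma) \in \bX(A)$ to $Y$. The germ at $\sigma$ of a global section $z$ is $\varepsilon(z, e\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
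By \eqref{eq:split}, there is a continuous map $q : \overline{\Spec A} \to \Gamma$ with $q^{-1}(D) = \Spec \LC(D,A)$ for clopen $D \subset \Gamma$. For open $D \subset \Gamma$ put
\[
\scrY_A(D) = \Hom_{\bX}(q^{-1}(D), Y).
\]
This is a sheaf, and (1) is the definition of $\Res(Y)$. As $D$ runs over the clopen neighbourhoods of $\sigma$, evaluation at $\sigma$ identifies $\varinjlim_D \LC(D,A)$ with $A$, and the resulting $A$-point of $\bX$ is $(a,e\sigma)$. Since $Y$ is locally of finite presentation over $\bX$, its functor of points commutes with this colimit \cite[8.14.2]{EGA}. This gives (2).
\end{proof}

\begin{theorem}\label{thm:res}
Assume that $X$ and $\bX$ are locally topologically noetherian, and let $Y \in \Cov_{\bX}$.
\begin{enumerate}
\item The scheme $\Res(Y)$ is a geometric covering of $X$.
\item If $Y \to \bX$ is surjective, every geometric point of $Y$ lifts along $\varepsilon$.
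\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Prop.\ \ref{prop:rep}, $\Res(Y)$ is \'etale over $X$. Let $a : \Spec V \to X$ be given, where $V$ is a valuation ring with algebraically closed fraction field $K$. Choose a $k$-embedding $e : k^s \to V$. The map $\scrY_V \to \scrY_K$ is bijective on the stalk at each $\sigma$: this is the valuative criterion for $Y$ at the $V$-point $(a, e\sigma)$ of $\bX$. It is therefore an isomorphism of sheaves, and so bijective on global sections. By Lm.\ \ref{lem:alg-closed}, $\Res(Y)$ is a geometric covering.

(2) Let $y \in Y(\Omega)$ be a geometric point, lying over $(a,e) \in \bX(\Omega)$. Then $y$ is a germ of $\scrY_\Omega$ at $1$. Represent it by a section over a clopen set $D \ni 1$. All stalks of $\scrY_\Omega$ are non-empty, as $Y \to \bX$ is \'etale and surjective. By compactness, $\Gamma \setminus D$ is thus a finite disjoint union of clopen sets over each of which $\scrY_\Omega$ has a section. Together these sections form a global section $z$ with $\varepsilon(z,e) = y$.
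\end{proof}

\section{The exact sequence}

\subsection{Statement of the result}

\begin{theorem}\label{thm:main}
Let $X$ be a $k$-scheme such that $X_{\bk}$ is connected and locally topologically noetherian, and let $\bx$ be a geometric point of $X_{\bk}$. Then
\[
1 \to \pipet(X_{\bk}, \bx) \xrightarrow{\ \iota\ } \pipet(X, \bx) \xrightarrow{\ \rho\ } \Gal_k \to 1
\]
is an exact sequence of abstract groups. The map $\iota$ is a homeomorphism onto its image. The map $\rho$ is continuous and open, and hence a quotient map.
\end{theorem}

The projection $X_{\bk} \to X$ is surjective and open, since every morphism to the spectrum of a field is universally open \cite[Tag 0383]{Stacks}. So $X$ is connected and locally topologically noetherian, and the middle group is defined.

\subsection{Preparation for the proof}

By Cor.\ \ref{cor:insep} we may replace $X_{\bk}$ with $\bX$. Write $\bx = (x,e)$, with $x \in X(\Omega)$ and $e : k^s \to \Omega$, and put
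\[
H = \pipet(\bX, \bx), \qquad G = \pipet(X, x).
\]
For $W \in \Cov_X$ we have $F_{\bx}(\bW) = \{(w,e) : w \in F_x(W)\}$. Also, $F_x(X_l)$ is the set of $k$-embeddings $l \to \Omega$. The two homomorphisms in the theorem are determined by
\[
h \cdot (w,e) = (\iota(h) w, e), \qquad g \cdot e|_l = (e\rho(g))|_l
\]
for all $W$, $w$ and $l$. Both are continuous, as $\iota^{-1}(G_w) = H_{(w,e)}$ and $\rho^{-1}(\Gal_l) = G_{e|_l}$. Obs.\ \ref{obs:paths}, applied to the projections $\bX \to X_l$, shows that $\rho \circ \iota$ is trivial.

\begin{defn}
Let $Y \in \Cov_{\bX}$ and $y \in F_{\bx}(Y)$. A \emph{chart} for $y$ is a triple $(W, w, f)$, where $W \in \Cov_X$, $w \in F_x(W)$, and $f : \bW \to Y$ is an $\bX$-morphism with $f(w,e) = y$.
\end{defn}

\begin{lemma}\label{lem:charts}
Every $y \in F_{\bx}(Y)$ has a chart.
\end{lemma}
\begin{proof}
As $Y$ is non-empty and $\bX$ is connected, $Y \to \bX$ is surjective. By Thm.\ \ref{thm:res}, we can take $W = \Res(Y)$ and $f = \varepsilon$.
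\end{proof}

The next lemma will be used to compare two charts.

\begin{lemma}\label{lem:kernel}
Let $W \in \Cov_X$, let $w \in F_x(W)$, and let $E \subset \bW$ be a clopen subset containing $(w,e)$. Then $E$ contains $(gw, e)$ for every $g \in \ker(\rho)$.
\end{lemma}
\begin{proof}
The projection $p_l : \bW \to W_l$ is open \cite[Tag 0383]{Stacks}. It is also closed, being integral. Hence
\[
E_l = W_l \setminus p_l(\bW \setminus E)
\]
is clopen in $W_l$. It is the largest subset of $W_l$ whose preimage lies in $E$. The preimages of open subsets of the various $W_l$ form a basis of the topology of $\bW$, so $E_l$ contains $(w, e|_l)$ for some $l$.

Being clopen in $W \times_X X_l$, the scheme $E_l$ is a geometric covering of $X$. Its fibre is thus a $G$-stable subset of $F_x(W) \times F_x(X_l)$, and contains $g \cdot (w, e|_l) = (gw, e|_l)$. Therefore $(gw,e)$ lies in $p_l^{-1}(E_l) \subset E$.
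\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\leavevmode

\medskip
\noindent{\bf\emph{Step I: $\iota$ is a topological embedding.}}

Let $Y \in \Cov_{\bX}$ and $y \in F_{\bx}(Y)$, and choose a chart $(W,w,f)$ for $y$. For $h \in H$, naturality gives $hy = f(\iota(h)w, e)$. Hence
\[
\iota^{-1}(G_w) \subset H_y .
\]
An element of $\ker(\iota)$ therefore fixes every $y$, and so is trivial. Moreover, each basic neighbourhood $H_y$ of $1$ contains the preimage of a neighbourhood of $1$ in $G$. As $\iota$ is continuous, $H$ has the topology induced from $G$.

\medskip
\noindent{\bf\emph{Step II: the image of $\iota$ is $\ker(\rho)$.}}

We already know that $\rho \circ \iota$ is trivial. Let $g \in \ker(\rho)$. For $Y \in \Cov_{\bX}$ and $y \in F_{\bx}(Y)$, choose a chart $(W,w,f)$ and set
\[
h_Y(y) = f(gw, e).
\]
This does not depend on the chart. Indeed, let $(W',w',f')$ be another one. Since the diagonal of $Y$ over $\bX$ is clopen,
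\[
E = \bW \times_Y \overline{W'} \subset \overline{W \times_X W'}
\]
is clopen. It contains $((w,w'),e)$, so by Lm.\ \ref{lem:kernel} it contains $((gw,gw'),e)$. This says that $f(gw,e) = f'(gw',e)$.

The maps $h_Y$ are natural in $Y$, because for $u : Y \to Y'$ the triple $(W,w,u \circ f)$ is a chart for $u(y)$. The same construction for $g^{-1}$ gives their inverses, because $(W,gw,f)$ is a chart for $h_Y(y)$. They thus define an element $h \in H$. For $Y = \bW$, the chart $(W,w,\mathrm{id})$ gives $h \cdot (w,e) = (gw,e)$. Hence $\iota(h) = g$.

\medskip
\noindent{\bf\emph{Step III: $\rho$ is open and surjective.}}

Let $W \in \Cov_X$ and $w \in F_x(W)$. Let $C$ be the connected component of $\bW$ containing $(w,e)$; it is open in $\bW$. By \eqref{eq:split}, the space $\Spec(\Omega \otimes_k k^s)$ is $\Gamma$, and the base change of $w$ is a continuous map $\Gamma \to \bW$ sending $\sigma$ to the point underlying $(w, e\sigma)$. So
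\[
N = \{\sigma \in \Gamma : (w, e\sigma) \text{ lies in } C\}
\]
is an open neighbourhood of $1$.

For $\sigma \in N$, choose a path in $C$ from $(w,e)$ to $(w,e\sigma)$, using Fact \ref{fact:BS}(2). Both ends lie over $x$, so its image in $X$ is an element $g \in G$. Obs.\ \ref{obs:paths}, applied to the projections $C \to W$ and $C \to X_l$, gives $gw = w$ and $\rho(g) = \sigma$. Thus $N \subset \rho(G_w)$.

The groups $G_w$ form a basis of neighbourhoods of $1$, so $\rho$ is open. For $W = X$ we have $C = \bX$ and $N = \Gamma$, so $\rho$ is surjective. \qed

\begin{rmk}
To compare with \cite{Lara}, suppose that $x$ comes from a $k$-rational point. Then $\rho$ has a section, and $\Gamma$ acts on $H$ by conjugation. The fibre of $\Res(Y)$ at $x$ is $\LC(\Gamma, F_{\bx}(Y))$, the group $\Gamma$ acts on it by translation, and $\varepsilon$ is evaluation at $1$. The stabilizer in $H$ of the constant function with value $y$ is therefore
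\[
\bigcap_{\sigma \in \Gamma} {}^{\sigma}H_y ,
\]
the largest Galois invariant subgroup of $H_y$. Lara constructs an invariant open subgroup of $H_y$ by exhibiting topological generators for it. Here the largest one is open because it is the stabilizer of a point on a geometric covering.
\end{rmk}

\end{document}
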